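\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}

\title{An Elementary Proof of the Integral Formula\\
for Relativistic Spin Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrett's formula expresses the classical value of a relativistic spin network
as an integral of $\SU(2)$ characters. It is proved here, for all graphs and
with its sign, by checking that both sides obey three reduction rules. The main
rule is the divergence theorem on one side and the identity $4-2-2=0$ on the
other.
\end{abstract}

\section{Introduction}

The relativistic spin network evaluation assigns a rational function $R(A)$ to
a graph in $\R^3$ whose edges carry non-negative integers, called spins. It was
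introduced for 4-valent graphs in \cite{BC} and extended to every valence in
\cite{Yet}; see also \cite{Yok}. Barrett \cite{Bar} proved that $R(\pm1)$ is
equal to an integral $I$, with one variable in $\SU(2)$ for each vertex.

The proof in \cite{Bar} has three stages. Spin networks are identified with
$\SU(2)$-invariant tensors. The trivalent vertex is then recognised as the
projector obtained by averaging over the group. Finally, other valences are
reached using the completeness of the characters. Costantino and March\'e
\cite{CM} rederive the trivalent case, leaving signs aside, from the trace of a
product of such projectors. The related constructions in \cite{FK,Pf} also rest
on invariant tensors and group averaging.

The proof given here uses none of these three stages. It works directly with
the strand diagrams that define $R$, treats all valences together, and compares
$R$ with $I$ by induction on the graph. Representations enter only through the
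formula for the characters in the definition of $I$.

Section 2 gives three rules satisfied by $I$ and shows that they determine it.
Section 3 recalls the definition of $R$, with proofs of the standard diagram
identities that are needed, and checks the same rules. Section 4 describes
their relation to circuit partitions.

The ingredients have appeared separately before. Trading a spin for parallel
copies of spin 1, and fusing the edges that join two halves of a diagram, are
standard in skein theory \cite{KL,Lic}. The third rule has the form of Martin's
recursion for circuit partitions \cite{Mar}. Its iterated form was obtained for
integrals over spheres by Moore and Russell \cite{MR}, and corresponds for
$\SU(2)$ intertwiners to the resolution of the identity of Freidel and Hnybida
\cite{FH}. The observation made here is that a single step of this recursion
can be checked directly on each side, and that this is enough to prove
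Barrett's theorem.

\section{The Integral Invariant}

Let $\Gamma$ be a finite graph with a spin $n_e$ on each edge $e$. Loops,
multiple edges and vertices of any valence are allowed. Write $\rho_n$ for the
irreducible representation of $\SU(2)$ of dimension $n+1$, and put
$\Delta_n=(-1)^n(n+1)$.

Identify $\SU(2)$ with the unit quaternions $S^3\subset\R^4$, so that Haar
measure is the uniform probability measure. If $x,y\in S^3$ make an angle
$\phi$, then $xy^{-1}$ has eigenvalues $e^{\pm i\phi}$. The weight of an edge
of spin $n$ is
\[
K_n(x,y)=(-1)^n\Tr\rho_n(xy^{-1})=(-1)^n\frac{\sin(n+1)\phi}{\sin\phi},
\]
and the invariant of \cite{Bar} is
\[
I(\Gamma)=\int\prod_{e}K_{n_e}\bigl(x_{e(0)},x_{e(1)}\bigr)\prod_v dx_v ,
\]
where $e(0),e(1)$ are the ends of $e$. The weights satisfy
\begin{equation}\label{weights}
K_0=1,\quad K_n(x,x)=\Delta_n,\quad K_1K_n=K_{n+1}+K_{n-1},\quad
K_1(x,y)=-2\,x\cdot y.
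\end{equation}

Consider the following rules for a function $F$ of labelled graphs.

\medskip\noindent\emph{Deletion.} If $e$ is a loop or has spin 0, then
\begin{equation}\label{delete}
F(\Gamma)=\Delta_{n_e}F(\Gamma-e).
\end{equation}

\noindent\emph{Parallel edges.} Suppose that two distinct vertices $u,v$ are
joined by an edge of spin $n\ge1$ and another of spin 1. Let $\Gamma_c$ have
one edge of spin $c$ in place of these two. Then
\begin{equation}\label{parallel}
F(\Gamma)=F(\Gamma_{n+1})+F(\Gamma_{n-1}).
\end{equation}

\noindent\emph{Splitting.} Suppose that the edges at $v$ are $e_1,\dots,e_d$,
with $d\ge1$, that all have spin 1, and that none is a loop. Let $u_j$ be the
other end of $e_j$; these vertices need not be distinct. Let $\Gamma_{1j}$ have
one edge of spin 1 from $u_1$ to $u_j$ in place of $e_1$ and $e_j$. Then
\begin{equation}\label{split}
-\Bigl(\frac d2+1\Bigr)F(\Gamma)=\sum_{j=2}^d F(\Gamma_{1j}).
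\end{equation}

For $F=I$, the first two rules are immediate from \eqref{weights}. For the
third, let $P$ be a homogeneous polynomial of degree $d-1$ on $\R^4$ and $y$ a
fixed vector. With Euclidean measures on the sphere and the ball, the
divergence theorem followed by integration over the radius gives
\begin{equation}\label{div}
\int_{S^3}(x\cdot y)\,P=\int_{B^4}y\cdot\nabla P
=\frac1{d+2}\int_{S^3}y\cdot\nabla P .
\end{equation}
Take $x=x_v$, $y=-2x_{u_1}$ and $P=\prod_{j\ge2}K_1(x,x_{u_j})$. Then
$(x\cdot y)P$ is the product of the weights at $v$, and
\[
y\cdot\nabla P=-2\sum_{j=2}^d K_1(x_{u_1},x_{u_j})
\prod_{k\ne1,j}K_1(x,x_{u_k}).
\]
Multiplying by the other weights and integrating over the other variables gives
\eqref{split}.

At most one function obeys the three rules and equals 1 on graphs without
edges. This follows by induction on the size $\sum_e(n_e^2+1)$. If there is a
loop or an edge of spin 0, use \eqref{delete}. If not, and there is an edge of
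spin $n+1\ge2$, solve \eqref{parallel} for $F(\Gamma_{n+1})$. The other two
graphs in that equation are smaller, since $(n^2+1)+2<(n+1)^2+1$. In the
remaining case there are no loops and every spin is 1, so \eqref{split} applies
at any vertex that meets an edge.

\section{The Diagram Evaluation}

The conventions for the ordinary spin network evaluation $N(A)$ are those of
\cite{KL}. For a trivalent graph,
\[
R(A)=\frac{N(A)N(A^{-1})}{\prod_v\theta_v},
\]
where $\theta_v=\theta(a,b,c)$ is the evaluation of the theta graph with the
three spins at $v$. The triple $(a,b,c)$ must be admissible, meaning that it
has even sum and satisfies the triangle inequalities; otherwise $R=0$. A vertex
of higher valence is replaced by a trivalent tree, and the spin on each new
edge is summed over, weighted by its quantum dimension \cite{Yet}. At $A=\pm1$
the quantum dimension is $\Delta_n$, and $\theta$ is non-zero on admissible
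triples. A vertex of valence 2, 1 or 0 is removed, with a factor
$\delta_{ab}/\Delta_a$, $\delta_{a0}$ or 1 respectively.

The projectors on the edges, written without crossings, depend only on $A^2$,
as do $\theta$ and the quantum dimensions. Changing $A$ to $-A$ therefore
multiplies $N$ by $-1$ for each crossing of strands. Hence $R(1)=R(-1)$, and
from now on $A=-1$.

Here $N$ is Penrose's evaluation \cite{Pen,KL}, which is as follows. A
\emph{diagram} is a linear combination of pairings of a finite set of ends,
each pair being drawn as a strand. Diagrams are joined along their ends, and
each closed strand is replaced by the factor $-2$. Two diagrams are considered
equal if they give the same number however they are closed up. The
\emph{binor identity}
\begin{equation}\label{binor}
(12)(34)+(13)(24)+(14)(23)=0
\end{equation}
holds because closing it with any pairing gives $4-2-2$. It is the Kauffman
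bracket relation at $A=-1$.

An edge of spin $n$ consists of $n$ strands carrying the antisymmetriser
$f_n=\frac1{n!}\sum_{\sigma}\sgn(\sigma)\,\sigma$. This absorbs a permutation
at the cost of its sign. So $f_n^2=f_n$, and $f_n$ vanishes if two ends on the
same side are joined. Its closure is
$\frac{(-1)^n}{n!}\sum_\sigma2^{\operatorname{cycles}(\sigma)}=\Delta_n$.
A trivalent vertex, or \emph{node}, with legs $a,b,c$ joins $(a+b-c)/2$ strands
of $a$ to strands of $b$, and likewise for the other two pairs of legs. The
choice of strands affects only the sign of $N$. Thus $N^2$ does not depend on
the embedding, the framing or the cyclic orders. Two copies of a node joined
along all three legs give $\theta(a,b,c)$.

Two standard identities are needed. The first says that nodes $(a,b,c)$ and
$(a,b,c')$, joined along $a$ and $b$, form a \emph{bubble} equal to
\begin{equation}\label{bubble}
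\delta_{cc'}\,\frac{\theta(a,b,c)}{\Delta_c}\,f_c .
\end{equation}
Indeed, a pairing placed between $f_c$ and $f_{c'}$ gives zero unless it is a
permutation. The bubble is therefore a multiple of $\delta_{cc'}f_c$, and
closing it gives the coefficient.

The second is the \emph{fusion} identity
\begin{equation}\label{fusion}
f_a\otimes f_b=\sum_c\frac{\Delta_c}{\theta(a,b,c)}\,H_c ,
\end{equation}
where $H_c$ consists of two copies of the node $(a,b,c)$ joined along $c$, and
the sum is over admissible $c$. To see this, draw the nodes without crossings,
and let $D_c$ be $H_c$ with its middle $f_c$ replaced by the identity. By
\eqref{binor}, $f_c$ is the identity plus a combination of crossingless
pairings with fewer than $c$ through strands. A crossingless pairing with $c'$
through strands, placed between two copies of $f_a\otimes f_b$, gives either 0
or $D_{c'}$. So $H_c$ is $D_c$ plus a combination of the $D_{c'}$ with $c'<c$.
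Inverting this triangular system gives
$f_a\otimes f_b=D_{a+b}=\sum_c\lambda_cH_c$. Attaching a node $(a,b,c)$ at both
ends and closing up gives $\theta=\lambda_c\theta^2/\Delta_c$ by
\eqref{bubble}, as required.

The definition of $R$ can be phrased in the same way for every valence. To
\emph{merge} two legs $a,b$ at a vertex means to join them at a new node, whose
third leg $c$ runs to the vertex, and to sum over admissible $c$ with weight
$\Delta_c/\theta(a,b,c)$. To \emph{expand} a vertex, merge legs until at most
one is left, keep only the terms in which that leg has spin 0, and erase the
vertex. Then $R$ is the weighted sum of $N^2$ obtained by expanding all the
vertices of $\Gamma$. Indeed, a node $(c,c,0)$ is a plain edge and
$\theta(c,c,0)=\Delta_c$, so vertices of valence $0,1,2,3$ receive the factors
$1$, $\delta_{a0}$, $\delta_{ab}/\Delta_a$, $1/\theta(a,b,c)$. For valence
$d>3$, the first $d-3$ merges build the chosen tree with its weights.

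Now fix a vertex $v$, expand all the other vertices, and cut $v$ out. Each term
is a diagram $X$, with a weight $w(X)$, whose free legs are those that met $v$.
Write $\langle X,Y\rangle$ for the number obtained by joining each end of $X$
to the corresponding end of $Y$. Then
\begin{equation}\label{glue}
R(\Gamma)=\sum_X w(X)\,\langle X,X\rangle .
\end{equation}
For if $X_c$ is $X$ with two legs $a,b$ merged into $c$, then \eqref{fusion}
gives
\[
\langle X,X\rangle=\sum_c\frac{\Delta_c}{\theta(a,b,c)}\langle X_c,X_c\rangle .
\]
Repeating this performs the merges in the expansion of $v$. A diagram with just
one leg vanishes unless its spin is 0, because the strands of that leg must be
paired with one another. When no strands are left, the two copies are disjoint
and give $N^2$. This proves \eqref{glue}. Its right side does not involve the
order of the merges at $v$. Since $v$ was arbitrary, the order may be chosen
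freely at every vertex.

\begin{thm}[Barrett]\label{main}
For every embedded graph with spins on its edges, $R(1)=R(-1)=I$.
\end{thm}

\begin{proof}
Both invariants equal 1 on graphs without edges. By Section 2 it is enough to
check the three rules for $R$.

\emph{Deletion.} An edge of spin 0 has no strands, and merging it with a leg of
spin $b$ leaves that leg unchanged, with weight $\Delta_b/\theta(0,b,b)=1$. So
it can be deleted. A loop of spin $n$ at $v$ becomes, in \eqref{glue}, a
separate closed copy of $f_n$, which has the value $\Delta_n$.

\emph{Parallel edges.} Apply \eqref{glue} at $v$, and begin the expansion of
$u$ by merging the two edges. Each diagram $X$ for $\Gamma$ is then a diagram
for $\Gamma_c$, with $c=n\pm1$, with a node $(n,1,c)$ attached and an extra
weight $\Delta_c/\theta(n,1,c)$. In $\langle X,X\rangle$ the two copies of this
node form a bubble, whose coefficient \eqref{bubble} cancels the extra weight.
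This gives \eqref{parallel}.

\emph{Splitting.} Apply \eqref{glue} at $v$. Each $X$ has $d$ ends. Joining
ends 1 and $j$ gives the corresponding diagram $X_{1j}$ for $\Gamma_{1j}$, with
the same weight. It is therefore enough to show that
\begin{equation}\label{key}
\sum_{j=2}^d\langle X_{1j},Y_{1j}\rangle
=-\Bigl(\frac d2+1\Bigr)\langle X,Y\rangle
\end{equation}
for all diagrams $X,Y$ with $d$ ends. If $d$ is odd there are no pairings, and
both sides vanish. Otherwise, by linearity, let $Y$ be a single pairing. Then
$\langle X_{1j},Y_{1j}\rangle=\langle X,Y^j\rangle$, where $Y^j$ is $Y_{1j}$
together with the strand $(1j)$.

Let $p$ be the partner of 1 in $Y$. Joining 1 to $p$ closes a strand, so
$Y^p=-2Y$. For each of the other $d/2-1$ pairs $(jk)$ of $Y$, the diagrams
$Y$, $Y^j$, $Y^k$ contain
\[
(1p)(jk),\qquad(1j)(pk),\qquad(1k)(pj)
\]
respectively, and agree elsewhere. So $Y^j+Y^k=-Y$ by \eqref{binor}. In total
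$\sum_jY^j=-2Y-(d/2-1)Y$, which proves \eqref{key}.
\end{proof}

\section{Combinatorial Interpretation}

On the unit sphere in $\R^D$, the denominator in \eqref{div} is $d+D-2$. The
count in \eqref{key} produces $d+2$. This is where the strand diagrams single
out four-dimensional Euclidean space.

Suppose that $\Gamma$ has $m$ edges, all of spin 1, and that each vertex $v$
has even valence $2k_v$. A choice of pairing of the legs at every vertex
divides the edges into closed circuits. The circuit partition polynomial
$J(\Gamma;z)$ is the sum of $z^{\#\text{circuits}}$ over these choices; it is a
form of the Martin polynomial \cite{Mar}.

Iterating \eqref{div} writes the mean of a product of $2k$ coordinates on $S^3$
as a sum over pairings of products of Kronecker deltas, divided by
$4\cdot6\cdots(2k+2)=2^k(k+1)!$. When the indices are contracted along the
edges, each circuit contributes 4, as in \cite{MR}. Each edge also carries a
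factor $-2$, and $\sum_vk_v=m$. Theorem \ref{main} therefore gives
\[
R(\pm1)=\frac{(-1)^m\,J(\Gamma;4)}{\prod_v(k_v+1)!}.
\]
A connection of this kind between the classical evaluation and the Martin
polynomial was suggested at the end of \cite{Yet}.

\end{document}
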